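\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CT}{{\cal T}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\ri}{{\rm i}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}
\def\endpf{\begin{flushright}$\square$\end{flushright}}

\begin{document}
\begin{center}
{\huge Quantum B\"acklund transformations\\
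\vskip0.2truecm
and the spectrum of the\\
\vskip0.2truecm
rational Lagrange chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3truecm}

\begin{abstract}
\noindent
We study the quantum rational Lagrange chain, a system of $N$ interacting $\mathfrak{e}(3)$ tops, together with its extensions with poles of any order. We quantize its real two--point B\"acklund transformation. The result is an explicit commuting family of bounded operators, which satisfy an exact discrete Lax equation and a Baxter equation. We then prove that the joint spectrum of the Hamiltonians is simple, and we give necessary and sufficient quantization conditions. For the chain itself, the joint eigenvalues are exactly the parameter values for which the Baxter equation has trivial projective monodromy.
\end{abstract}

\section{Introduction}

In \cite{MPRS} Musso, Petrera, Ragnisco and Satta constructed one-- and two--point B\"acklund transformations (BTs) for the rational Lagrange chain, which arises from $\mathfrak{su}(2)$ Gaudin models by contraction \cite{MPR}. The two--point map is real when its parameters are complex conjugate. Later classical work covers poles of higher order \cite{MPRS2}, other discretizations \cite{PS} and interpolating flows \cite{Z}. A BT is expected to be the classical limit of a Baxter $Q$-operator, which controls the quantum spectrum \cite{PG,KS}. Its construction for a single Lagrange top was posed as a problem in \cite{KPR}.

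The quantum chain has an infinite--dimensional space of states without a highest weight vector, so the usual Bethe ansatz does not apply. The closest results are the following. Feigin, Frenkel and Toledano Laredo \cite{FFT} encoded the eigenvalues of Gaudin models with multiple poles by differential operators (opers) with irregular singularities. Feigin, Frenkel and Rybnikov \cite{FFR} determined which opers occur for finite--dimensional spins at simple poles. Etingof, Frenkel and Kazhdan \cite{EFK}, partly following \cite{GW}, related $Q$-operators to the Hecke operators of the analytic Langlands correspondence, and applied them to real Gaudin models with simple poles. Klyuev and Wang \cite{KW} treated multiple poles for the complex group $PGL_2(\mathbb C)$. A single quantum top reduces to a confluent Heun equation \cite{DDN}. To our knowledge, neither the $Q$-operator nor the spectrum of the real chain has been obtained.

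Here we obtain both, for every $N$ and for poles of any order $m_i\ge2$. Theorem \ref{thmQ} gives an operator version of the real two--point BT of \cite{MPRS}. It yields necessary quantization conditions, by the strategy of \cite{EFK}. Our main result, Theorem \ref{main}, states that these conditions are also sufficient and that the spectrum is simple. As a consequence we get a reality theorem of Shapiro type \cite{EG,MTV} for equations with several irregular singular points.

\section{The quantum rational Lagrange chain}

Fix real numbers $\la_1<\dots<\la_N$, integers $m_i\ge2$, and a field $\bW=(0,0,w)$ with $w$ real and nonzero. Put $d=\sum_i m_i$ and $P(\la)=\prod_i(\la-\la_i)^{m_i}$. The local variables are Hermitian vector operators $\bY_{i,k}$, $0\le k<m_i$, with
$$
[Y^\alpha_{i,k},Y^\beta_{j,l}]=\ri\,\delta_{ij}\,\epsilon_{\alpha\beta\gamma}Y^\gamma_{i,k+l},
\qquad \bY_{i,k}=0\quad\mbox{for } k\ge m_i .
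$$
They generate a simply connected group $G=SU(2)^N\ltimes\CN$, where the nilpotent group $\CN$ is generated by the $\bY_{i,k}$ with $k\ge1$. For $f(z)$ holomorphic near the points $\la_i$ we write
$$
\bJ[f]=\sum_{i,k}\frac{f^{(k)}(\la_i)}{k!}\,\bY_{i,k},
\qquad\mbox{so that}\qquad
[J^\alpha[f],J^\beta[g]]=\ri\,\epsilon_{\alpha\beta\gamma}J^\gamma[fg].
$$
The Lax matrix is $\CL(\la)=\bL(\la)\cdot\bsig$, where $\bsig$ is the vector of Pauli matrices and
$$
\bL(\la)=\bW+\bJ\Big[\frac1{\la-z}\Big]=\bW+\sum_{i,k}\frac{\bY_{i,k}}{(\la-\la_i)^{k+1}} .
$$
The operators $t(\la)=\bL(\la)\cdot\bL(\la)$ commute with each other \cite{FFT}. They have the form
\beq
t(\la)=w^2+\sum_{i=1}^N\sum_{k=0}^{m_i-1}\frac{C_{i,k}}{(\la-\la_i)^{m_i+1+k}}+\frac{H(\la)}{P(\la)},
\qquad \deg H<d. \label{t}
\eeq
The $d$ coefficients of $H$ are the Hamiltonians, and $C_{i,k}=\sum_{l+l'=m_i-1+k}\bY_{i,l}\cdot\bY_{i,l'}$ are Casimir operators.

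The space of states $\CH$ carries an irreducible unitary representation $\pi$ of $G$. Unbounded operators always act on smooth vectors. The Casimirs are real constants, and we assume that $C_{i,m_i-1}=a_i^2$ with $a_i>0$; otherwise the order of the pole drops. We denote by $\CT$ the set of rational functions $\tau$ of the form (\ref{t}), with these constants and an arbitrary \emph{complex} polynomial $H$ of degree less than $d$.

The Lagrange chain is the case where all $m_i=2$, with $\bY_i=\bY_{i,0}$ and $\bZ_i=\bY_{i,1}$. Then $\CH$ consists of the square--integrable sections of a line bundle over the product of the spheres $|\bZ_i|=a_i$. The $\bY_i$ are the angular momenta, and $\bY_i\cdot\bZ_i=a_is_i$ with arbitrary $s_i\in\half\mathbb Z$. In terms of the Hamiltonians $R_i,S_i$ of \cite{MPRS},
\beq
t(\la)=w^2+\sum_{i=1}^N\left[\frac{2R_i}{\la-\la_i}+\frac{2S_i}{(\la-\la_i)^2}
+\frac{2a_is_i}{(\la-\la_i)^3}+\frac{a_i^2}{(\la-\la_i)^4}\right]. \label{chain}
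\eeq

We return to general $m_i$, and we drop the index $i$ when working at one site. Fix distinct real points $\mu_1,\dots,\mu_d$ different from the poles. The values $h_l=\tau(\mu_l)$ are coordinates on $\CT$. Let $X_1,\dots,X_{3d}$ be the components of the vectors $\bL(\mu_l)$. The functions $1/(\mu_l-z)$ form a basis of $\mathbb R[z]/(P)$. Hence the $X_c$ form a basis of generators of $G$, up to additive real constants. We set
$$
\Delta=\sum_{l=1}^d t(\mu_l)=\sum_{c=1}^{3d}X_c^2 .
$$

We use Mackey's imprimitivity theorem \cite{Fo} and three facts of Kirillov's theory \cite{CG}. The irreducible unitary representations of $\CN$ correspond to its coadjoint orbits. A symmetrized invariant polynomial acts by its value on the orbit. Test functions on $\CN$ act by compact operators in these representations.

\begin{prop}\label{rep}
{\rm(i)} A separable unitary representation of $G$ in which the $C_{i,k}$ take the same constant values as in $\pi$ is a multiple of $\pi$.

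{\rm(ii)} $\CH$ has an orthonormal basis of smooth joint eigenvectors of the $t(\la)$.
\end{prop}

{\bf Proof:} (i) Consider any such representation. The $\bY_{i,m_i-1}$ generate an abelian normal subgroup, and their joint spectrum lies in a product of spheres, which is one $G$-orbit. So the representation is induced from a representation $\pi_0$ of $T\ltimes\CN$ in which $\bY_{i,m_i-1}=(0,0,a_i)$. Here $T$ is the torus generated by the $Y^3_{i,0}$. Evaluating smooth vectors of the induced representation at the identity, we find that in $\pi_0$, at each site,
\beq
C_k=2a\,Y^3_k+\sum_{k<l<m-1}\bY_l\cdot\bY_{m-1+k-l},\qquad 0\le k\le m-2. \label{cas}
\eeq

Read the equations with $k\ge1$, together with $\bY_{m-1}=(0,0,a)$, on the dual of the Lie algebra of $\CN$. They define an invariant set, which is a graph over the coordinates $Y^1_l,Y^2_l$, $1\le l\le m-2$. The Poisson matrix $\{Y^1_k,Y^2_l\}=Y^3_{k+l}$ is antitriangular with antidiagonal entries $a$, hence invertible. Every orbit in the graph is therefore open in it, so the graph is a single orbit. Thus $\pi_0|_\CN$ is a multiple of an irreducible representation determined by the Casimirs.

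For $k=0$, equation (\ref{cas}) expresses the generators of $T$ as symmetric elements of the enveloping algebra of $\CN$. Let $A$ be a bounded operator that intertwines the $\CN$-actions of two such representations $\pi_0,\pi_0'$. For smooth $v,v'$, the function $\langle\pi_0'(\theta)v',A\pi_0(\theta)v\rangle$ of $\theta\in T$ then has zero derivative, so $A$ also intertwines $T$. Hence $\pi_0$ is a multiple of one fixed representation, which is irreducible on $\CN$. This proves (i).

(ii) For $f\in C_c^\infty(G)$, the induced model realizes $\pi(f)$ as an integral operator on the compact group $SU(2)^N$. Its kernel is norm continuous, with compact operators as values. So $\pi(f)$ is compact. When $f$ runs through an approximate identity, $\pi(f)v\to v$ uniformly on the set $\langle v,(\Delta+1)v\rangle\le1$. This set is therefore precompact.

The operator $\Delta+1$ is a Laplacian of the group $G\times\mathbb R$. By \cite{Ne} it is essentially self--adjoint and its eigenvectors are smooth. We have shown that its resolvent is compact. The commuting symmetric operators $t(\mu_l)$ can now be diagonalized in its finite--dimensional eigenspaces.
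\endpf

\section{Quantum B\"acklund transformations}

\subsection{Two--point BTs}

Let $I$ be a component of $\mathbb R\setminus\{\la_1,\dots,\la_N\}$, and let $\mathbb C_I=(\mathbb C\setminus\mathbb R)\cup I$. For $\eta\in\mathbb C_I$ and a unit vector $\bn\in\mathbb R^3$ we define
$$
U_\bn(\eta)=\exp\int_{\bar\eta}^{\eta}\bn\cdot\bL(\la)\,d\la,
\qquad
M_\bn(\la)=\la-{\rm Re}\,\eta-\ri\,({\rm Im}\,\eta)\,\bn\cdot\bsig ,
$$
where the path lies in $\mathbb C_I$. The exponent equals
$$
(\eta-\bar\eta)\,\bn\cdot\bW+\bn\cdot\bJ[f],\qquad e^{f(z)}=\frac{\eta-z}{\bar\eta-z},
$$
with $f$ imaginary for real $z$. So $U_\bn(\eta)$ is a phase times a unitary operator from $\pi(G)$. For the Lagrange chain it acts on each top by a Euclidean screw motion with axis $\bn$. Moving $I$ across $\la_i$ multiplies it by $\exp(2\pi\ri\,\bn\cdot\bY_{i,0})$, which is a sign independent of $\bn$.

With the normalized measure on the unit sphere, we set
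\beq
Q(\eta)=\int U_\bn(\eta)\,d\bn,\qquad
\CM(\la;\eta)=\int M_\bn(\la)\,U_\bn(\eta)\,d\bn . \label{Q}
\eeq
In the language of \cite{EFK,GW}, this averages over the Hecke modifications at a pair of conjugate points. The matrix $\CM$ is linear in $\la$, with leading coefficient $Q(\eta)$.

\begin{theorem}\label{thmQ}
The operator $Q(\eta)$ is self--adjoint and $\|Q(\eta)\|\le1$. The discrete Lax equation
\beq
\CM(\la;\eta)\,\CL(\la)=\CL(\la)\,\CM(\la;\eta) \label{lax}
\eeq
holds as an identity of matrices with operator entries. Moreover $B=(\eta-\bar\eta)\,Q(\eta)$ satisfies the Baxter equations
\beq
\partial_\eta^2B=t(\eta)\,B,\qquad \partial_{\bar\eta}^2B=t(\bar\eta)\,B. \label{bax}
\eeq
\end{theorem}

{\bf Proof:} The first assertion follows from $U_\bn^\dagger=U_\bn^{-1}=U_{-\bn}$.

Complete $\bn$ to a positive orthonormal frame $(\bfe_1,\bfe_2,\bn)$ and put $\bfe_\pm=\bfe_1\pm\ri\bfe_2$. The subscripts $0,\pm$ denote scalar products with $\bn,\bfe_\pm$. Then
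$$
[J_0[f],J_\pm[g]]=\pm J_\pm[fg],\qquad [J_+[f],J_-[g]]=2J_0[fg].
$$
We regard (\ref{Q}) as Haar integrals over the frames. On the group of frames there are invariant complex vector fields $D_\pm$ with
$$
D_\pm\bn=\bfe_\pm,\qquad D_\pm\bfe_\pm=0,\qquad D_\pm\bfe_\mp=-2\bn ,
$$
and the integral of a $D_\pm$-derivative vanishes.

Write $U=U_\bn(\eta)$. We have $UJ_\pm[g]U^{-1}=J_\pm[e^{\pm f}g]$. The formula for the derivative of an exponential gives
$$
(D_\pm U)U^{-1}=(\eta-\bar\eta)W_\pm\pm J_\pm[e^{\pm f}-1].
$$
Inserting $e^f$, we obtain
\beq
D_+U=(\eta-\bar\eta)L_+(\bar\eta)\,U,\qquad D_-U=(\eta-\bar\eta)L_-(\eta)\,U. \label{DU}
\eeq
The identity $(\la-\bar\eta)(\eta-z)-(\la-\eta)(\bar\eta-z)=(\eta-\bar\eta)(\la-z)$ then yields
\begin{align*}
(\la-\bar\eta)\,UL_+(\la)-(\la-\eta)\,L_+(\la)U&=D_+U,\\
(\la-\eta)\,UL_-(\la)-(\la-\bar\eta)\,L_-(\la)U&=-D_-U .
\end{align*}
Now $\CL=L_0\sigma_0+\half(L_+\sigma_-+L_-\sigma_+)$, the operator $L_0$ commutes with $U$, and $\sigma_0\sigma_\pm=-\sigma_\pm\sigma_0=\pm\sigma_\pm$. Therefore
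\beq
M_\bn U\CL-\CL M_\bn U=\half\,(\sigma_-D_+U-\sigma_+D_-U). \label{point}
\eeq
Since $D_+\sigma_-=D_-\sigma_+$, the right side equals $\half D_+(\sigma_-U)-\half D_-(\sigma_+U)$. Integration gives (\ref{lax}).

Next, $[L_+(\la),L_-(\la)]=-2L_0'(\la)$, so that
$$
t=L_0^2+L_0'+L_+L_-=L_0^2-L_0'+L_-L_+ .
$$
By (\ref{DU}) and integration by parts,
$$
(\eta-\bar\eta)\int L_+(\eta)L_-(\eta)\,U=\int L_+(\eta)\,D_-U=2\int L_0(\eta)\,U .
$$
As $\partial_\eta U=L_0(\eta)U$, we conclude that
$$
t(\eta)B=(\eta-\bar\eta)\int\big(L_0(\eta)^2+L_0'(\eta)\big)U+2\int L_0(\eta)\,U=\partial_\eta^2B .
$$
The second equation follows in the same way from the second expression for $t$, the formula for $D_+U$, and $\partial_{\bar\eta}U=-L_0(\bar\eta)U$.
\endpf

Let us compare this with the classical map. With $\widetilde\CL=U^{-1}\CL U$, equation (\ref{point}) reads
$$
M_\bn(\la)\,\CL(\la)-\widetilde\CL(\la)\,M_\bn(\la)
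=\half(\eta-\bar\eta)\big(\sigma_-L_+(\eta)-\sigma_+L_-(\bar\eta)\big).
$$
This identity is linear in the generators, so it also holds for the classical variables. There the right side vanishes exactly when the kernel of $M_\bn(\eta)$ is an eigenline of $\CL(\eta)$. Since $M_\bn$ is monic with determinant $(\la-\eta)(\la-\bar\eta)$, this choice of $\bn$ gives the real two--point BT of \cite{MPRS}. The quantum map integrates over all $\bn$ instead.

\subsection{Quantization conditions}

For $\tau\in\CT$ consider the scalar Baxter equation
\beq
\psi''(\la)=\tau(\la)\,\psi(\la). \label{ode}
\eeq
At a pole put $x=\la-\la_i$. Let $\rho(x)$ be the polynomial of degree less than $m$ with $\rho(0)=a$ and $\tau=\rho^2x^{-2m}+O(x^{-m})$. It is real and depends only on the Casimirs.

On the universal cover of a punctured disc, let $\ell_k$ be the ray $\arg x=k\pi/(m-1)$, $k\in\mathbb Z$. By the theory of irregular singular points \cite{Wa}, there is a unique solution with
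\beq
b_k(x)\sim x^{m/2}\exp\Big((-1)^k\!\int\rho(x)\,x^{-m}dx\Big),\qquad x\to0\mbox{ on }\ell_k . \label{asy}
\eeq
We use the same primitive for all $k$. The asymptotic formula can be differentiated, and it also holds on $\ell_{k\pm1}$. Thus $b_k$ decays exponentially on $\ell_k$, and every solution independent of it grows exponentially there. With $\Wr(f,g)=fg'-f'g$,
\beq
\Wr(b_k,b_{k\pm1})=-2(-1)^ka . \label{wr}
\eeq

We call $\tau\in\CT$ \emph{admissible} if at every pole $\la_i$:
\begin{enumerate}
\item[(a)] the monodromy of (\ref{ode}) around $\la_i$ is plus or minus the identity;
\item[(b)] $b_k$ is proportional to $b_{-k}$ for $1\le k\le m_i-2$.
\end{enumerate}
For the Lagrange chain condition (b) is empty. Given a basis $\psi_1,\psi_2$ of solutions in $\mathbb C_I$, we put
$$
K_\tau(\eta,\xi)=\frac{\psi_2(\eta)\psi_1(\xi)-\psi_1(\eta)\psi_2(\xi)}{\Wr(\psi_1,\psi_2)} .
$$

\begin{prop}\label{nec}
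Let $\Psi\neq0$ be a smooth vector with $t(\la)\Psi=\tau(\la)\Psi$ for all $\la$. Then $\tau$ is admissible and
\beq
Q(\eta)\Psi=\frac{K_\tau(\eta,\bar\eta)}{\eta-\bar\eta}\,\Psi . \label{eig}
\eeq
\end{prop}

{\bf Proof:} The function $\tau$ is real on the real axis. For smooth $v$, the function $\langle\Psi,Bv\rangle$ satisfies (\ref{bax}) with $\tau$ in place of $t$. Hence it equals $\sum c_{\alpha\beta}\psi_\alpha(\eta)\psi_\beta(\bar\eta)$ with constant coefficients. On $I$ it vanishes and its $\partial_\eta$-derivative is $\langle\Psi,v\rangle$. Since $\psi_1^2,\psi_1\psi_2,\psi_2^2$ are linearly independent, it equals $K_\tau(\eta,\bar\eta)\langle\Psi,v\rangle$. As $Q$ is self--adjoint, (\ref{eig}) follows.

The two intervals adjacent to $\la_i$ give the same $Q(\eta)$ up to a sign. The two kernels differ by the action of the monodromy on the functions $\psi_\beta(\bar\eta)$. The four products $\psi_\alpha(\eta)\psi_\beta(\bar\eta)$ are independent, so (a) holds.

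Let $I$ be the interval to the right of $\la_i$, and let $1\le k\le m-2$. Choose the primitive in (\ref{asy}) real on $\ell_0$, so that $b_{-k}(x)=\overline{b_k(\bar x)}$. If $b_k$ and $b_{-k}$ were independent, then for $\eta=\la_i+x$ we would have
$$
K_\tau(\eta,\bar\eta)=\frac{|b_{-k}(x)|^2-|b_k(x)|^2}{\Wr(b_k,b_{-k})} .
$$
This is unbounded on $\ell_k$, whereas $\|Q\|\le1$ gives $|K_\tau(\eta,\bar\eta)|\le|\eta-\bar\eta|$. So (b) holds.
\endpf

\section{Contractions of $\mathfrak{su}(2)$ Gaudin models}

Throughout this section $\tau\in\CT$ is admissible, with coordinates $h^0\in\mathbb C^d$. We do not assume that $h^0$ is real. We approximate $\tau$ by eigenvalues of finite--dimensional Gaudin models, using the $\mathfrak{sl}(2)$ case of \cite[Corollary 5]{FFR}.

\begin{theorem}[Feigin, Frenkel, Rybnikov]\label{ffr}
Let $z_1,\dots,z_d$ be distinct complex numbers and $w\ne0$. Let $\bs_k$ be the spin operators on a tensor product of irreducible representations of spins $j_k$. A function
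$$
\tilde\tau(\la)=w^2+\sum_{k=1}^d\left[\frac{j_k(j_k+1)}{(\la-z_k)^2}+\frac{c_k}{\la-z_k}\right]
$$
is a joint eigenvalue of the operators $\big(\bW+\sum_k\bs_k/(\la-z_k)\big)^2$ if and only if $\psi''=\tilde\tau\psi$ has monodromy $\pm1$ around every $z_k$. These operators have a cyclic vector. In particular their joint spectrum is simple when $w$ and the $z_k$ are real.
\end{theorem}

\subsection{Splitting the poles}

We first work at one site. Let $r$ be the coefficient of $x^{m-1}$ in $\rho$. By (a) and (b), $b_{-k}=c_kb_k$ for $0\le k\le m-1$, with $c_0=1$. Equation (\ref{wr}) gives $c_kc_{k+1}=1$, so $b_{1-m}=b_{m-1}$. On the other hand, (\ref{asy}) gives $b_{m-1}(e^{2\pi\ri}x)=(-1)^me^{\pm2\pi\ri r}b_{1-m}(x)$. Hence $2r\in\mathbb Z$, and the sign in (a) is $(-1)^{m+2r}$.

For small $\delta>0$ put $x_k=-k\delta$, $0\le k<m$, and $P_\delta(x)=\prod_k(x-x_k)$. The residues of $\rho/P_\delta$ have sum $r$. Choose $\nu_k\in\half\mathbb Z$ within distance $m$ of these residues and with the same sum. Then
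$$
\frac1{u(x)}:=\sum_k\frac{\nu_k}{x-x_k}=\frac{\rho_\delta(x)}{P_\delta(x)},\qquad \rho_\delta=\rho+O(\delta),
$$
and $(-1)^k\nu_k\to+\infty$ as $\delta\to0$. We define the spins $j_k=|\nu_k|-\half$. For $\delta=0$ we put $x_k=0$ and $u=x^m/\rho$. The functions $u^{1/2}\exp(\pm\int dx/u)$ solve $\psi''=V_\delta\psi$, where
$$
V_\delta=\frac1{u^2}+\frac{2uu''-u'^2}{4u^2}.
$$
For $\delta>0$ the double pole of $V_\delta$ at $x_k$ has coefficient $j_k(j_k+1)$. Also $\tau-V_0=O(x^{-m})$.

We need to deform the local coordinates as well. Let
$$
\varphi_i(x)=\la_i+x+p_i(x),\qquad \deg p_i<m_i,
$$
where the vector $p\in\mathbb C^d$ of coefficients is small. For $h\in\mathbb C^d$ and $\delta\ge0$, let $\tau^\delta_{p,h}$ be the rational function with the following properties. It equals $w^2$ at infinity and $h_l$ at $\mu_l$. Its poles are the points $\varphi_i(x_{i,k})$. In each coordinate $x$, its Baxter equation takes the form
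\beq
\psi''=\Big(V_\delta+\frac qu\Big)\psi,\qquad
V_\delta+\frac qu=\varphi'^2\,\tau^\delta_{p,h}(\varphi)-\half\{\varphi,x\}, \label{loc}
\eeq
with $q$ holomorphic in a disc $|x|\le\varepsilon$. Here $\{\varphi,x\}$ is the Schwarzian derivative. The radius $\varepsilon$ is fixed, small compared with the distances between the points $\la_i,\mu_l$, and such that ${\rm Re}\,\rho>0$ on the disc.

This function exists and is unique. Indeed, (\ref{loc}) and the value at infinity fix it up to a polynomial of degree less than $d$ divided by $\prod_{i,k}(\la-\varphi_i(x_{i,k}))$, and $h$ fixes that polynomial. Writing the principal parts as Cauchy integrals over fixed circles, we see that $\tau^\delta_{p,h}$ is holomorphic in $(p,h)$ and converges away from the poles as $\delta\to0$. By the maximum principle, $q$ converges on the whole disc. Note that $\tau^0_{0,h^0}=\tau$.

The next statement is an instance of the confluence of monodromy data to Stokes data \cite{Gl,HLR}. We prove the version that we need.

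\begin{prop}\label{conf}
On a fixed neighbourhood of $(0,h^0)$ there are holomorphic maps $F^\delta(p,h)\in\mathbb C^d$, for small $\delta\ge0$, such that $F^0(0,h^0)=0$ and $F^\delta\to F^0$ uniformly as $\delta\to0$. For $\delta>0$, one has $F^\delta(p,h)=0$ if and only if $\psi''=\tau^\delta_{p,h}\psi$ has monodromy $\pm1$ around each pole.
\end{prop}

{\bf Proof:} \emph{Paths.} On the closed upper half--plane consider
$$
\Phi(\zeta)=\int_\infty^\zeta\frac{d\zeta}{\zeta(\zeta+1)\cdots(\zeta+m-1)} .
$$
The set ${\rm Im}\,\Phi=0$ contains analytic arcs $\Gamma_k$, $0\le k<m$, which come from infinity in the directions $k\pi/(m-1)$. The first and the last are the half--lines $(0,\infty)$ and $(-\infty,1-m)$.

Each arc is a trajectory of the real polynomial vector field $1/\Phi'$, and $\Phi$ is strictly monotone on it. So the remaining arcs cannot cross the real axis or return to infinity, where $\Phi=0$. Hence $|\Phi|\to\infty$ along them, and they end at zeros of the field. Near such a zero, $\Phi$ is a constant plus a real multiple of the logarithm of a real local coordinate. So at most one arc ends there. The arcs are disjoint, and therefore $\Gamma_k$ ends at $-k$.

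Orient the part of $\delta\Gamma_k$ in $|x|\le\varepsilon$ outward from $x_k$. Along it $(-1)^kdx/P_\delta>0$. Since ${\rm Re}\,\rho_\delta>0$, the real part of $\Theta(x)=(-1)^k\int^x dx/u$ increases along the path. We normalize $\Theta$ to vanish at the outer end. The paths have bounded length and converge to the segment of $\ell_k$, which we use for $\delta=0$. Their parts in $|x|\le\varepsilon'$ have length $O(\varepsilon'+\delta)$.

\emph{Solutions.} The function $b^\delta_k=u^{1/2}e^{\Theta}y$ solves (\ref{loc}) if, along the path,
$$
y(x)=1+\frac{(-1)^k}2\int_{x_k}^x\big(1-e^{2\Theta(\xi)-2\Theta(x)}\big)\,q(\xi)y(\xi)\,d\xi .
$$
In that case $uy'=\int_{x_k}^xe^{2\Theta(\xi)-2\Theta(x)}qy\,d\xi$. The exponential has modulus at most $1$, so the Neumann series has a factorial majorant independent of $\delta$. Its terms are holomorphic in $(p,h)$, and they converge as $\delta\to0$ by dominated convergence. Hence the Cauchy data of $b_k^\delta$ at the outer end converge, locally uniformly in $(p,h)$.

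For $\delta>0$, $b^\delta_k$ is the solution with the larger exponent $j_k+1$ at $x_k$. For $\delta=0$ it is a nonzero solution decaying on $\ell_k$. The conjugate paths give solutions $b^\delta_{-k}$ in the lower half--disc. We continue all of them to the universal cover of the circle $|x|=\varepsilon$, and we put $b^\delta_m(x)=b^\delta_{2-m}(e^{-2\pi\ri}x)$. The components of $F^\delta$ at this site are
\beq
F_k=\Wr(b^\delta_k,b^\delta_{-k})\quad(1\le k<m),\qquad F_m=\Wr(b^\delta_{m-2},b^\delta_m). \label{F}
\eeq
They converge as claimed, and admissibility gives $F^0(0,h^0)=0$.

\emph{Monodromy.} Let $\delta>0$ be small. By (\ref{wr}) and convergence, $b^\delta_k$ and $b^\delta_{k+1}$ are independent for $0\le k\le m-2$. Let $A_k$ and $A_{k+1}$ denote continuation from the upper to the lower half--disc through the intervals just to the right and just to the left of $x_k$. Both send the line $[b_k^\delta]$ to $[b^\delta_{-k}]$. The monodromy $A_k^{-1}A_{k+1}$ around $x_k$ has the double eigenvalue $(-1)^{2j_k}$ and the eigenline $[b_k^\delta]$. It is scalar if and only if it has a second eigenline.

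The equations $F_k=0$ say that $A_0[b^\delta_k]=[b^\delta_{-k}]$ for $1\le k<m$, and that $A_m[b^\delta_{m-2}]=[b^\delta_{2-m}]$. They hold if all the monodromies are scalar. Conversely, suppose that they hold. If $A_0=\pm A_{k-1}$, then $F_k=0$ makes $[b^\delta_k]$ a second eigenline at $x_{k-1}$, so $A_0=\pm A_k$. By induction the monodromies at $x_0,\dots,x_{m-2}$ are scalar. Finally $F_m=0$ makes $[b^\delta_{m-2}]$ a second eigenline at $x_{m-1}$.
\endpf

\subsection{Nondegeneracy of the quantization conditions}

\begin{prop}\label{sub}
The differential of $F^0$ with respect to $(p,h)$ is surjective at $(0,h^0)$.
\end{prop}

{\bf Proof:} The operator $\CD=-\half\partial^3+2\tau\partial+\tau'$ is formally skew--symmetric, and it annihilates squares of solutions of (\ref{ode}). The variation of the potential in (\ref{loc}) is $\dot\tau+\CD\dot p_i$. So the tangent vectors are the pairs $(\dot p,\dot\tau)$ such that $\dot\tau$ is rational, has poles only at the $\la_i$, vanishes at infinity, and satisfies $\dot\tau+\CD\dot p_i=O(x^{-m_i})$ at each $\la_i$.

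Each Wronskian in (\ref{F}) involves two rays. At $(0,h^0)$ its two entries are multiples of one solution $b$, which decays on both rays. Namely $b=b_k$ for $F_k$, $k<m$, and $b=b_{m-2}$ for $F_m$. Let $\gamma_k$ leave the pole along the first ray, follow the covering circle to the second ray, and return to the pole. We integrate $\Wr(\dot b,b)'=-(\dot\tau+\CD\dot p_i)b^2$ from both ends. Up to a nonzero constant factor, this gives
$$
\dot F_k=\int_{\gamma_k}(\dot\tau+\CD\dot p_i)\,b^2\,d\la=\int_{\gamma_k}\dot\tau\,b^2\,d\la .
$$
The last step is an integration by parts. Suppose now that
$$
\Lambda(g)=\sum_{i,k}\alpha_{i,k}\int_{\gamma_{i,k}}g\,b^2\,d\la
$$
vanishes on all tangent $\dot\tau$. We must show that all $\alpha_{i,k}$ are zero.

Let $g$ be a polynomial. At infinity $\CD\la^k=2kw^2\la^{k-1}+O(\la^{k-2})$. Hence there is a polynomial $v$ such that $\dot\tau=g-\CD v$ vanishes at infinity. At a pole $\CD x^k=2(k-m)a^2x^{k-2m-1}+O(x^{k-2m})$, which is $O(x^{-m})$ for $k\ge m$. So $(\dot p,\dot\tau)$ is tangent if $\dot p_i$ is the Taylor polynomial of $v$ of degree $m_i-1$ at $\la_i$. Since $\Lambda(\CD v)=0$, we get $\Lambda(g)=0$.

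It follows that the Cauchy integral $\chi(\mu)=\Lambda\big(1/(\la-\mu)\big)$ vanishes for large $\mu$, hence everywhere outside the discs. It is bounded near each pole, because its densities on the rays are smooth and vanish there to infinite order. Fix a site. By the jump formula across the circle, in the sector between $\ell_{m-2}$ and $\ell_{m-1}$ we have
$$
\chi=\pm2\pi\ri\,\big(\alpha_{m-1}b_{m-1}^2-\alpha_mb_{m-2}^2\big).
$$
Boundedness near $\ell_{m-2}$ gives $\alpha_{m-1}=0$, and boundedness near $\ell_{m-1}$ gives $\alpha_m=0$. Then, for $k=m-2,\dots,1$ in turn, $\chi=\pm2\pi\ri\,\alpha_kb_k^2$ between $\ell_{k-1}$ and $\ell_k$. Boundedness near $\ell_{k-1}$ gives $\alpha_k=0$.
\endpf

Let $\CH_\delta$ be the tensor product of the representations of spins $j_{i,k}$. On it we set
$$
\bL^\delta_p(\la)=\bW+\sum_{i,k}\frac{\bs_{i,k}}{\la-\varphi_i(x_{i,k})},
\qquad
\bY^\delta_{i,l}=\sum_k x_{i,k}^{\,l}\,\bs_{i,k}\quad(0\le l<m_i).
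$$
The $\bY^\delta_{i,l}$ are Hermitian. They obey the relations of $\mathfrak{su}(2)\otimes\mathbb R[x]/(P_\delta)$, whose structure constants converge to those of the $\bY_{i,l}$. This is the contraction of \cite{MPR}. Moreover
\beq
\bL^\delta_p(\la)=\bW+\sum_{i,l}c^{\,\delta,p}_{i,l}(\la)\,\bY^\delta_{i,l}, \label{int}
\eeq
where the polynomial $\sum_lc^{\,\delta,p}_{i,l}x^l$ interpolates $1/(\la-\varphi_i(x))$ at the nodes $x_{i,k}$. As $\delta\to0$, its coefficients tend to the Taylor coefficients $c^{\,0,p}_{i,l}$. The $d\times d$ matrix formed by the values of the $c^{\,0,p}_{i,l}$ at $\mu_1,\dots,\mu_d$ is invertible for $p=0$, hence for small $p$.

In the next proof we deduce reality from Hermiticity, as in \cite{MTV}. We then use the known principle that a map with real fibres over real points is unramified there \cite{KuSh}.

\begin{prop}\label{inv}
The matrix $\partial F^0/\partial h$ is invertible at $(0,h^0)$.
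\end{prop}

{\bf Proof:} Let $(p,h)$ be a zero of $F^0$ near $(0,h^0)$, with $p$ real. We claim that $h$ is real. By Proposition \ref{sub}, $F^0$ is locally biholomorphic on some $d$-dimensional affine subspace through $(p,h)$. So $F^\delta$ has zeros $(p^\delta,h^\delta)\to(p,h)$, where $p^\delta$ may be complex. By Proposition \ref{conf} and Theorem \ref{ffr}, there are unit vectors $\Psi_\delta\in\CH_\delta$ with
$$
\bL^\delta_{p^\delta}(\mu_l)^2\,\Psi_\delta=h^\delta_l\,\Psi_\delta .
$$
Let $\widehat\bL_l$ be the right side of (\ref{int}) at $\la=\mu_l$, with the real limit coefficients $c^{\,0,p}$. It is Hermitian. The $\bY^\delta$ are fixed linear combinations of the $\widehat\bL_l-\bW$. Therefore
$$
h^\delta_l=\|\widehat\bL_l\Psi_\delta\|^2+o(1)\Big(1+\sum_{l'}\|\widehat\bL_{l'}\Psi_\delta\|^2\Big).
$$
Summing over $l$ shows that the norms are bounded. Hence ${\rm Im}\,h_l^\delta\to0$, which proves the claim.

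Now fix $e\in\mathbb R^d$. The set $F^0(se,h)=0$ is given by $d$ equations in $d+1$ variables. It therefore contains a nonconstant holomorphic germ $\zeta\mapsto(s(\zeta),h(\zeta))$ through $(0,h^0)$. If $s$ vanished identically, $h(\zeta)$ would be real for all $\zeta$, hence constant. So we may assume that $s=\zeta^k$ with $k\ge1$.

By the claim, $h(\zeta)$ is real on the rays $\arg\zeta=0$ and $\arg\zeta=\pi/k$. Its Taylor series then contains only powers of $\zeta^k$, so $h$ is a holomorphic function of $s$. Differentiating in $s$, we see that $(\partial F^0/\partial p)\,e$ lies in the image of $\partial F^0/\partial h$. The real vectors $e$ span $\mathbb C^d$, so this image is $\mathbb C^d$ by Proposition \ref{sub}.
\endpf

\section{The spectrum}

We need two results on representations of a simply connected Lie group. First, suppose that its Lie algebra acts by skew--symmetric operators on a dense invariant domain, consisting of analytic vectors for each element of a basis. Then the action integrates to a unitary representation \cite{FSSS}. Second, a dense group--invariant subspace of smooth vectors is dense in the smooth topology \cite{Po}.

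\begin{theorem}\label{main}
A function $\tau\in\CT$ is a joint eigenvalue of the operators $t(\la)$ on $\CH$ if and only if it is admissible. Every joint eigenspace is one--dimensional, and the normalized eigenvectors form an orthonormal basis of $\CH$. The operators $Q(\eta)$ are diagonal in this basis, with eigenvalues (\ref{eig}). In particular they commute with each other and with the Hamiltonians, and they generate a maximal abelian von Neumann algebra.
\end{theorem}

{\bf Proof:} The kernel $K_\tau$ determines $\tau$. By Propositions \ref{rep} and \ref{nec}, it therefore suffices to show that an admissible $\tau$ has a one--dimensional eigenspace.

\emph{The approximating states.} Set $p=0$ and $t^\delta=\bL^\delta_0\cdot\bL^\delta_0$. By Proposition \ref{inv} there is a ball around $h^0$ in which $F^\delta(0,\cdot)$ has exactly one zero $h^\delta$ for small $\delta$, and $h^\delta\to h^0$. The poles of $t^\delta$ are real. By Proposition \ref{conf} and Theorem \ref{ffr}, $h^\delta$ is a simple joint eigenvalue of the Hermitian operators $t^\delta(\mu_l)$, and it is the only one in the ball. Let $\Psi_\delta$ be a unit eigenvector. For some $\kappa>0$ independent of $\delta$,
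\beq
\sum_l\big\|\big(t^\delta(\mu_l)-h^\delta_l\big)v\big\|^2\ge
\kappa\,\big(\|v\|^2-|\langle\Psi_\delta,v\rangle|^2\big),\qquad v\in\CH_\delta . \label{gap}
\eeq

\emph{A uniform estimate.} We argue as in \cite{Ne}. Let $X^\delta_c$ be the components of the vectors $\bL^\delta_0(\mu_l)$. Their commutators are combinations of the $X^\delta_c$ and $1$, with coefficients that converge to those for the $X_c$. The vector $\Psi_\delta$ is an eigenvector of $\Delta^\delta=\sum_c(X^\delta_c)^2$, with bounded eigenvalue.

Let $\beta_k$ be the maximum of $\|\Pi\Psi_\delta\|$ over the monomials $\Pi$ of degree at most $k$ in the $X_c^\delta$. For such a monomial, $[\Delta^\delta,\Pi]$ is a sum of $O(k)$ monomials of degree at most $k+1$, with bounded coefficients. Hence
$$
\|X^\delta_c\,\Pi\Psi_\delta\|^2\le\langle\Pi\Psi_\delta,\Delta^\delta\Pi\Psi_\delta\rangle
\le A\,(k+1)\,\beta_k\beta_{k+1},
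$$
with $A\ge1$ independent of $k$ and $\delta$. It follows that
\beq
\beta_k\le A^k\,k! . \label{fact}
\eeq

\emph{The limit representation.} Along a sequence $\delta\to0$, all the moments $\langle\Psi_\delta,\Pi\Psi_\delta\rangle$ converge. Their limits define a positive functional on the enveloping algebra of $G$. The Gelfand--Naimark--Segal construction gives a separable Hilbert space $\CH'$ with a unit vector $\Omega$. The $X_c$ act symmetrically on the dense subspace $\CE$ spanned by the vectors $\Pi\Omega$. By (\ref{fact}) all vectors of $\CE$ are analytic, so the action integrates to a unitary representation of $G$.

By (\ref{int}), the eigenvalue equation passes to the limit and gives $t(\la)\Omega=\tau(\la)\Omega$. The Casimirs therefore take the same values on $\Omega$ as in $\pi$. Being central, they take these values on $\CE$, and by symmetry on all smooth vectors. By Proposition \ref{rep}, $\CH'$ is a multiple of $\CH$. So $\tau$ is a joint eigenvalue on $\CH$.

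\emph{Simplicity.} Apply (\ref{gap}) to a fixed polynomial in the $X^\delta_c$ acting on $\Psi_\delta$. In the limit,
\beq
\sum_l\big\|\big(t(\mu_l)-\tau(\mu_l)\big)v\big\|^2\ge
\kappa\,\big(\|v\|^2-|\langle\Omega,v\rangle|^2\big),\qquad v\in\CE . \label{gap2}
\eeq
By (\ref{fact}), the exponential series of any element in a fixed neighbourhood of zero in the Lie algebra converges on $\CE$ in the smooth topology. The closure of $\CE$ in that topology is thus $G$-invariant, and so it contains all smooth vectors. Hence (\ref{gap2}) holds for every smooth $v\in\CH'$. An eigenvector with eigenvalue $\tau$ is then a multiple of $\Omega$. Since $\CH$ embeds in $\CH'$, the eigenspace in $\CH$ is one--dimensional.
\endpf

For the Lagrange chain the result takes the following form.

\begin{cor}
Let the $\la_i$ be real and distinct, $w\in\mathbb R\setminus\{0\}$, $a_i>0$ and $s_i\in\half\mathbb Z$. Let $\tau$ be the right side of (\ref{chain}) with complex numbers $R_i,S_i$. These numbers form a joint eigenvalue of the Hamiltonians of the quantum Lagrange chain if and only if $\psi''=\tau\psi$ has monodromy $\pm1$ around every $\la_i$. In that case the eigenvalue is simple and all $R_i,S_i$ are real.
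\end{cor}

As an illustration, take $N=1$, $\la_1=s_1=R_1=0$ and $w>0$. The operator $2S_1$ is the spherical pendulum $-\nabla^2+2aw\cos\vartheta$, acting on axially symmetric functions. Put $\la=(a/w)^{1/2}e^{\ri\theta}$ and $\psi=\la^{1/2}y(\theta)$. Then $E$ is an energy level exactly when every solution of the Mathieu equation
$$
y''+\big(E+\tfrac14+2aw\cos2\theta\big)\,y=0
$$
satisfies $y(\theta+2\pi)=-y(\theta)$.

\section{Concluding remarks}

We have quantized the real two--point BT of the rational Lagrange chain, in a form that keeps the discrete Lax equation exact. The Baxter equation and the bound $\|Q\|\le1$ give quantization conditions. We have shown that each solution of these conditions corresponds to exactly one state. The results hold for poles of every order $m_i\ge2$, so they also cover the extended Lagrange tops of \cite{MPRS2}.

The proof uses $w\ne0$, and it does not give the eigenvectors in closed form. We have not treated Lie algebras of higher rank, or the trigonometric and elliptic chains of \cite{MPR}.

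\begin{thebibliography}{40}

\bibitem{CG} L. Corwin and F.P. Greenleaf, {\it Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press (1990).

\bibitem{DDN} S.R. Dawson, H.R. Dullin and D.M.H. Nguyen, {\it The harmonic Lagrange top and the confluent Heun equation}, arXiv:2111.14052.

\bibitem{EG} A. Eremenko and A. Gabrielov, {\it Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry}, Ann. of Math. {\bf 155} (2002) 105--129.

\bibitem{EFK} P. Etingof, E. Frenkel and D. Kazhdan, {\it A general framework for the analytic Langlands correspondence}, arXiv:2311.03743.

\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov, {\it Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. {\bf 155} (2010) 337--363, arXiv:0712.1183.

\bibitem{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, {\it Gaudin models with irregular singularities}, Adv. Math. {\bf 223} (2010) 873--948.

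\bibitem{FSSS} M. Flato, J. Simon, H. Snellman and D. Sternheimer, {\it Simple facts about analytic vectors and integrability}, Ann. Sci. \'Ecole Norm. Sup. {\bf 5} (1972) 423--434.

\bibitem{Fo} G.B. Folland, {\it A course in abstract harmonic analysis}, CRC Press (1995).

\bibitem{GW} D. Gaiotto and E. Witten, {\it Gauge theory and the analytic form of the geometric Langlands program}, arXiv:2107.01732.

\bibitem{Gl} A. Glutsyuk, {\it Stokes operators via limit monodromy of generic perturbation}, J. Dynam. Control Systems {\bf 5} (1999) 101--135.

\bibitem{HLR} J. Hurtubise, C. Lambert and C. Rousseau, {\it Complete system of analytic invariants for unfolded differential linear systems with an irregular singularity of Poincar\'e rank $k$}, Mosc. Math. J. {\bf 14} (2014) 309--338.

\bibitem{KW} D. Klyuev and A. Wang, {\it On the analytic Langlands correspondence for $PGL_2$ in genus 0 with wild ramification}, arXiv:2312.01030.

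\bibitem{KuSh} M. Kummer and E. Shamovich, {\it Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. {\bf 29} (2020) 167--198.

\bibitem{KPR} V.B. Kuznetsov, M. Petrera and O. Ragnisco, {\it Separation of variables and B\"acklund transformations for the symmetric Lagrange top}, J. Phys. A {\bf 37} (2004) 8495--8512.

\bibitem{KS} V.B. Kuznetsov and E.K. Sklyanin, {\it On B\"acklund transformations for many-body systems}, J. Phys. A {\bf 31} (1998) 2241--2251.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, {\it The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. {\bf 170} (2009) 863--881.

\bibitem{MPR} F. Musso, M. Petrera and O. Ragnisco, {\it Algebraic extensions of Gaudin models}, arXiv:nlin/0410016.

\bibitem{MPRS} F. Musso, M. Petrera, O. Ragnisco and G. Satta, {\it B\"acklund transformations for the rational Lagrange chain}, arXiv:nlin/0412017.

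\bibitem{MPRS2} F. Musso, M. Petrera, O. Ragnisco and G. Satta, {\it A rigid body dynamics derived from a class of extended Gaudin models: an integrable discretization}, arXiv:math-ph/0503002.

\bibitem{Ne} E. Nelson, {\it Analytic vectors}, Ann. of Math. {\bf 70} (1959) 572--615.

\bibitem{PG} V. Pasquier and M. Gaudin, {\it The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A {\bf 25} (1992) 5243--5252.

\bibitem{PS} M. Petrera and Yu.B. Suris, {\it An integrable discretization of the rational $\mathfrak{su}(2)$ Gaudin model and related systems}, arXiv:0707.4088.

\bibitem{Po} N.S. Poulsen, {\it On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. {\bf 9} (1972) 87--120.

\bibitem{Wa} W. Wasow, {\it Asymptotic expansions for ordinary differential equations}, Interscience (1965).

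\bibitem{Z} F. Zullo, {\it B\"acklund transformations and Hamiltonian flows}, arXiv:1207.0387.

\end{thebibliography}
\end{document}
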